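\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dis}{\operatorname{dis}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Sharp stability and tameness for asymmetric Rips filtrations]{Sharp stability and tameness for Rips filtrations of quasi-metric spaces and asymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turner associated directed Rips persistence modules to any function $f:X\times X\to\R$ and bounded their interleaving distance by twice the correspondence distortion distance. We strengthen this theorem in two ways. First, we replace that distance by a smaller one, built from directed cycles. The new bound has a converse: in degrees up to $k$, the cycle distortion of a correspondence is at most $2k+3$ times the largest interleaving distance over its subsets, and this constant is sharp.

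Second, we determine when stability passes to the persistence diagrams of an infinite space and all of its subsets, answering Turner's question about tameness. For quasi-metric spaces this happens exactly when there is no infinite set of points that are uniformly far apart in both directions. Such spaces need not be close to any finite space. For an arbitrary function, with no symmetry, continuity or triangle inequality, we show that in degrees up to $k$ the only obstructions form a finite list of patterns, each made of at most $k+1$ sequences. For symmetric functions we reduce this to an explicit condition on sequences of simplices.
\end{abstract}

\maketitle

\section{Introduction}

The Rips filtration of a metric space is the increasing family of simplicial complexes in which a finite set becomes a simplex once the scale reaches its diameter. Two theorems of Chazal, de Silva and Oudot \cite{CSO} support its use in data analysis. One bounds the interleaving distance between Rips persistence modules by twice the Gromov--Hausdorff distance. The other says that the modules of a totally bounded space are \emph{tame}, meaning that every map from one scale to a strictly larger scale has finite rank. Tame modules have persistence diagrams, and the interleaving bound then becomes a bound on the bottleneck distance.

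Turner \cite{Turner} extended the first theorem to \emph{set-function pairs} $(X,f)$, where $f:X\times X\to\R$ is arbitrary. The directed Rips complex at scale $t$ consists of the tuples $(x_0,\ldots,x_p)$ with $f(x_i,x_j)\le t$ for all $i\le j$. We write $P_k(X,f)$ for its persistence module in degree $k$. The role of the Gromov--Hausdorff distance is played by the correspondence distortion distance $d_{CD}$.

\begin{theorem*}[Turner]
For all set-function pairs and all $k$,
\[d_{int}(P_k(X,f),P_k(Y,g))\le 2d_{CD}((X,f),(Y,g)).\]
\end{theorem*}

This leaves two things open. The right hand side responds to changes in $f$ that do not affect the module of any subset of $X$, so it can be far too large. Also, for infinite $X$ the theorem says nothing about diagrams until tameness is known. Turner asks for conditions that ensure tameness, and points out that even for quasi-metric spaces the appropriate form of compactness is unclear. This paper addresses both issues.

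For the first, we give each finite set a weight: the largest $t$ for which it contains a directed cycle with all $f$-values at least $t$. Comparing the weights of sets of at most $k+2$ points gives the \emph{cycle distortion} $\dis_k(\M)$ of a correspondence $\M$, and a distance $d^k_{cyc}$.

\begin{theorem*}[Stability; Theorem \ref{thm:stab}]
For all set-function pairs and all $k$,
\[d_{int}(P_k(X,f),P_k(Y,g))\le 2d^k_{cyc}((X,f),(Y,g))\le 2d_{CD}((X,f),(Y,g)).\]
Conversely, if every subset of a correspondence $\M$ has $\epsilon$-interleaved modules for $f$ and $g$ in degrees at most $k$, then $\dis_k(\M)\le(2k+3)\epsilon$. The constant $2k+3$ is best possible.
\end{theorem*}

There are two-point quasi-metric spaces with $d^k_{cyc}=0$ and $d_{CD}$ arbitrarily large, so no such converse holds for the usual distortion.

For the second issue, note that tameness of a single space says little about its size. Any bounded quasi-metric space acquires contractible directed Rips complexes when we add one point that is at distance zero to all the others. We therefore ask that $X$ be \emph{hereditarily tame}, meaning that all its subsets have tame modules. For metric spaces this is equivalent to total boundedness. For quasi-metric spaces we obtain the following.

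\begin{theorem*}[Quasi-metric spaces; Theorem \ref{thm:quasi}]
A quasi-metric space is hereditarily tame in all degrees if and only if, for every $\epsilon>0$, it has no infinite subset in which $d(x,y)>\epsilon$ and $d(y,x)>\epsilon$ for all distinct $x,y$. Any two such spaces have directed Rips persistence diagrams, and in degree $k$ their bottleneck distance is at most $2d^k_{cyc}$.
\end{theorem*}

Examples include the directed circle, the Funk geometry of a convex polytope, and posets without infinite antichains. The usual proof of tameness approximates the space by finite ones. That method is not available here, as some of these spaces are at infinite distance from every finite space.

We deduce this from a criterion for arbitrary functions. Consider $m$ sequences in $X$ and two scales $s<t$. Suppose that each value of $f$ between their terms is at most $s$ or greater than $t$, and that the alternative depends only on the two sequences involved and on the order of the two indices. The finite table of alternatives is a \emph{pattern} with $m$ columns, which $X$ is said to contain.

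\begin{theorem*}[Arbitrary functions; Theorem \ref{thm:tame}]
For each $k$ and each coefficient field there is a finite list of patterns, each with at most $k+1$ columns, such that a set-function pair is hereditarily tame in degrees at most $k$ if and only if it contains none of them.
\end{theorem*}

The number of columns cannot be reduced (Example \ref{ex:cyclic}). The list is defined by a homological condition, and we do not enumerate it in general. For symmetric functions we replace it by an elementary condition (Theorem \ref{thm:sym}). The Appendix shows that the direct asymmetric analogue of that condition fails to imply hereditary tameness. We also find the exact conditions on a quasi-metric space for Turner's other constructions (Theorem \ref{thm:quasi} and Section \ref{sec:other}).

\subsection{Related works}

Stability theorems for directed and generalised Rips constructions, in terms of Gromov--Hausdorff or network distances, appear in \cite{MSG,IX,BBGS}. Directed flag complexes are treated in \cite{CHT}. The closest work on tameness that we know is that of Chowdhury and M\'emoli \cite{CM}, who obtain persistence diagrams for compact networks by finite approximation. For a quasi-metric, approximability by finite pairs in $d_{CD}$ amounts to total boundedness of $\max\{d(x,y),d(y,x)\}$. Our condition involves the minimum instead.

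Several ingredients come from earlier work. The simplicial complex $K(G)$ below is the directed Vietoris--Rips complex of Mili\'cevi\'c and Scoville \cite{MS}, and weights defined by minimising over orderings are used by Ivanov and Xu \cite{IX}. We claim no novelty for the comparison in Proposition \ref{prop:model}. Given that comparison, the forward stability bound is M\'emoli's tripod argument \cite{Memoli} applied to a skeleton. Inverse theorems using the persistence of small subsets of a metric space are due to Solomon, Wagner and Bendich \cite{SWB}. Patterns are a form of the order indiscernibles of Ehrenfeucht and Mostowski \cite{EM}, and constructing these from ultrafilters is standard in model theory. For finite graphs, see \cite{ANT} on Betti numbers and forbidden induced subgraphs, and \cite{Engstrom} on Ramsey theory for edge ideals.

\section{Directed graphs, quasi-metric spaces and the cycle distortion distance}

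A \emph{directed graph} is a set with a binary relation $\to$. Loops are allowed but not required. We write $[m]=\{1,\ldots,m\}$ and $\N=\{0,1,\ldots\}$.

\begin{definition}
For a directed graph $G$, let $\Rips(G)$ be the set of tuples $(v_0,\ldots,v_p)$, with repeats allowed, such that $v_i\to v_j$ for all $i\le j$. Let $K(G)$ be the simplicial complex formed by the underlying sets of these tuples. For a set-function pair $(X,f)$, let $G_t$ be the graph on $X$ with $x\to y$ when $f(x,y)\le t$, and put $K(X,f)_t=K(G_t)$.
\end{definition}

The tuples of $\Rips(G)$ are a basis for a chain complex, whose boundary is the alternating sum of deletions. The family $\{\Rips(G_t)\}$ is the directed Rips filtration. When $f$ is symmetric, $K(X,f)_t$ is the usual Rips complex.

The \emph{pullback} of $G$ along a map $\pi$ into its vertex set is the graph with $u\to v$ exactly when $\pi u\to\pi v$. The next lemma is the simplicial form of the result on expansions in \cite{Turner}.

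\begin{lemma}\label{lem:pull}
Let $G'$ be the pullback of $G$ along $\pi$. A finite set $S$ is in $K(G')$ if and only if $\pi(S)\in K(G)$. If $\pi$ is onto, it induces an isomorphism $H_*(K(G'))\to H_*(K(G))$.
\end{lemma}

\begin{proof}
The map $\pi$ sends $\Rips(G')$ into $\Rips(G)$. Conversely, an ordering of $\pi(S)$ that lies in $\Rips(G)$ lifts to an ordering of $S$ in $\Rips(G')$, by listing each fibre consecutively. If $\iota$ is a section of $\pi$, then $S\cup\iota\pi(S)$ is a simplex whenever $S$ is. So $\iota\pi$ is contiguous to the identity, while $\pi\iota$ is the identity.
\end{proof}

A finite non-empty set $\sigma\subset X$ enters $K(X,f)_t$ at its \emph{weight}
\[w_f(\sigma)=\min_{\text{orderings }(x_0,\ldots,x_p)\text{ of }\sigma}\ \max_{i\le j}f(x_i,x_j).\]
An ordering has maximum at most $t$ exactly when $y$ comes strictly before $x$ whenever $f(x,y)>t$. Such an ordering exists exactly when the relation $f(x,y)>t$ has no cycle or loop in $\sigma$. Hence
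\begin{equation}\label{eq:cycle}
w_f(\sigma)=\max\ \min\{f(x_1,x_2),\ldots,f(x_{n-1},x_n),f(x_n,x_1)\},
\end{equation}
where the maximum is over $n\ge1$ and distinct $x_1,\ldots,x_n\in\sigma$.

A \emph{correspondence} is a set $\M\subset X\times Y$ whose projections $\pi_X,\pi_Y$ are onto. Let $f^\M$ and $g^\M$ be the pullbacks of $f$ and $g$ to $\M\times\M$. Then $\dis(\M)=\|f^\M-g^\M\|_\infty$ and $d_{CD}=\frac12\inf_\M\dis(\M)$.

\begin{definition}
The \emph{cycle distortion} of $\M$ in degree $k$ is
\[\dis_k(\M)=\sup\{|w_f(\pi_XS)-w_g(\pi_YS)| : S\subset\M,\ 1\le|S|\le k+2\}.\]
The \emph{cycle distortion distance} is $d^k_{cyc}((X,f),(Y,g))=\frac12\inf_\M\dis_k(\M)$.
\end{definition}

Composing correspondences shows that $d^k_{cyc}$ satisfies the triangle inequality. By Lemma \ref{lem:pull} we have $w_f(\pi_XS)=w_{f^\M}(S)$. A minimum of maxima is $1$-Lipschitz in its entries, so $\dis_k(\M)\le\dis(\M)$ and $d^k_{cyc}\le d_{CD}$.

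By a \emph{quasi-metric} we mean a function $d\ge0$ that satisfies $d(x,x)=0$ and the triangle inequality. We never need it to separate points. For metrics the weight is the diameter, and $d^k_{cyc}$ is the Gromov--Hausdorff distance. For quasi-metrics it can be much smaller than $d_{CD}$. On $\{x,y\}$ put $d_L(x,y)=1$ and $d_L(y,x)=L\ge1$. The weights do not depend on $L$, so $d_L$ and $d_1$ are at cycle distortion distance zero, while their $d_{CD}$ distance is $(L-1)/2$.

\section{Background on persistence modules}

All homology has coefficients in a fixed field $\F$. A \emph{persistence module} is a family of vector spaces $V_t$, $t\in\R$, with compatible linear maps $V_s\to V_t$ for $s\le t$. An \emph{$\epsilon$-interleaving} consists of maps $U_t\to V_{t+\epsilon}$ and $V_t\to U_{t+\epsilon}$ that commute with the structure maps, and whose composites are the structure maps from $t$ to $t+2\epsilon$. The infimum of such $\epsilon$ is the interleaving distance $d_{int}$.

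A module is \emph{tame} (also called q-tame) if $V_s\to V_t$ has finite rank whenever $s<t$. If for every $\epsilon>0$ a module is $\epsilon$-interleaved with a tame module, then it is tame. We use the isometry theorem \cite{CSGO}: tame modules have persistence diagrams, and the bottleneck distance $d_B$ between the diagrams of two tame modules equals their interleaving distance.

\begin{definition}
The module $P_k(X,f)$ is $\{H_k(\Rips(G_t))\}_{t\in\R}$. The pair $(X,f)$ is \emph{hereditarily $k$-tame} if $P_j(A,f)$ is tame for every $A\subset X$ and every $j\le k$.
\end{definition}

\section{Stability of the directed Rips persistence modules}

We first pass from tuples to simplices. This also supplies the simplicial filtration asked for in the last of the future directions of \cite{Turner}.

\begin{proposition}\label{prop:model}
Send each tuple without repeats to its oriented simplex, and every other tuple to zero. This chain map induces an isomorphism $H_*(\Rips(G))\to H_*(K(G))$, natural for inclusions of graphs. The same holds for the relative homology of a graph and a subgraph.
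\end{proposition}

\begin{proof}
For a subcomplex $L\subset K(G)$, let $\Rips(L)$ consist of the tuples of $\Rips(G)$ whose underlying sets are in $L$. We show that $H_*(\Rips(L))\to H_*(L)$ is an isomorphism for finite $L$, by induction on the number of simplices. The empty case is trivial.

Suppose $L$ is the full simplex on $\sigma$. Some $v\in\sigma$ has $v\to x$ for all $x\in\sigma$, and prepending $v$ contracts the augmented chain complex of $\Rips(L)$. So both sides have the homology of a point.

Otherwise $L$ is the union of the closure of a maximal simplex $\sigma$ and the subcomplex $L\setminus\{\sigma\}$. These and their intersection have fewer simplices than $L$. As $\Rips(\cdot)$ preserves unions and intersections, the Mayer--Vietoris sequence and the five lemma complete the induction. A direct limit gives the result for $K(G)$, and the five lemma gives the relative version.
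\end{proof}

From now on we identify $P_k(X,f)$ with $\{H_k(K(X,f)_t)\}$. For a correspondence $\M$ define
\[\delta_k(\M)=\sup\{d_{int}(P_j(S,f^\M),P_j(S,g^\M)) : S\subset\M,\ j\le k\}.\]

\begin{theorem}\label{thm:stab}
Every correspondence $\M$ between set-function pairs satisfies
\[\delta_k(\M)\le\dis_k(\M)\le(2k+3)\,\delta_k(\M),\]
and for each $k$ both constants are best possible. In particular,
\[d_{int}(P_k(X,f),P_k(Y,g))\le2d^k_{cyc}((X,f),(Y,g))\le2d_{CD}((X,f),(Y,g)).\]
If the two modules are tame, the same bound holds for $d_B$.
\end{theorem}

\begin{proof}
Write $f,g$ for $f^\M,g^\M$. Suppose $\epsilon=\dis_k(\M)$ is finite and let $S\subset\M$. The $(k+1)$-skeleton of $K(S,f)_t$ lies in that of $K(S,g)_{t+\epsilon}$, and likewise with $f$ and $g$ exchanged. These inclusions give an $\epsilon$-interleaving in degrees at most $k$, so $\delta_k\le\dis_k$. Taking $S=\M$ and applying Lemma \ref{lem:pull} gives the bound by $2d^k_{cyc}$.

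Now let $\epsilon>\delta_k(\M)$. We show by induction on $n=|S|\le k+2$ that
\[|w_f(S)-w_g(S)|\le(2n-1)\epsilon.\]
For $n=1$ the modules in degree zero are the intervals $[w_f(S),\infty)$ and $[w_g(S),\infty)$, and the claim follows. For $n\ge2$ put $t=w_f(S)+(2n-2)\epsilon$. By induction, every proper face of $S$ has $w_g\le t-\epsilon$. If $w_g(S)>t+\epsilon$, then $K(S,g)_{t-\epsilon}$ and $K(S,g)_{t+\epsilon}$ both equal the boundary of the simplex $S$, while $K(S,f)_t$ is the whole simplex. The interleaving then factors the identity on $H_{n-2}$ of the boundary through $H_{n-2}$ of the simplex, which has smaller dimension. This is impossible, so $w_g(S)\le t+\epsilon$. Exchanging $f$ and $g$ completes the induction.

The first inequality is an equality for two functions on a single point. For the second, let $\M$ be the diagonal of $[n]\times[n]$ with $n=k+2$, and let $f=0$. Put $g(j,1)=2j-1$ for $j\le n$, put $g(j,j+1)=2n-1$ for $j<n$, and let $g$ vanish elsewhere. By \eqref{eq:cycle}, $w_g(S)=0$ if $1\notin S$, and otherwise $w_g(S)=2j-1$ for the largest $j$ with $[j]\subset S$. So $\dis_k(\M)=2k+3$.

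If $S$ is not of the form $[j]$, then $K(S,g)_t$ is a cone for all $t\ge0$, with apex $\max S$, and $f$ and $g$ give isomorphic modules. For $S=[1]$ the modules differ by a shift of $1$. For $S=[j]$ with $j\ge2$, the complex is a cone with apex $j$ for all $t\geq 0$ outside $[2j-3,2j-1)$. On that interval it is the boundary of a simplex. So the modules differ by one bar of length $2$. Hence $\delta_k(\M)=1$.
\end{proof}

\section{Patterns and tameness}

\subsection{Singular and regular patterns}

\begin{definition}
A \emph{pattern} with $m$ columns is a triple $\Pi=(E^<,E^=,E^>)$ of subsets of $[m]\times[m]$. For a linearly ordered set $I$, let $\Pi(I)$ be the graph on $[m]\times I$ in which $(a,i)\to(b,j)$ when $(a,b)\in E^*$, where $*\in\{<,=,>\}$ is the relation with $i*j$. We call $a$ the \emph{column} and $i$ the \emph{level} of $(a,i)$, and write $K_\Pi(I)=K(\Pi(I))$.

A family $(x_i)_{i\in I}$ of points $x_i=(x_i^1,\ldots,x_i^m)\in X^m$ \emph{realises} $\Pi$ at $(s,t)$ if $f(x_i^a,x_j^b)\le s$ when $(a,i)\to(b,j)$, and $f(x_i^a,x_j^b)>t$ otherwise. The pair $(X,f)$ \emph{contains} $\Pi$ if a family indexed by $\N$ realises $\Pi$ at some $(s,t)$ with $s<t$. The points $x_i^a$ need not be distinct.
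\end{definition}

Given $n\geq 1$ and a non-empty set $B\subset[m]\times\{0,\ldots,n-1\}$, consider the subgraph of $\Pi(\N)$ induced on the vertices $(a,ln+i)$ with $(a,i)\in B$ and $l\in\N$. It has the form $\Pi'(\N)$, with columns indexed by $B$ and levels $l$. We call $\Pi'$ a \emph{subpattern} of $\Pi$. If $(X,f)$ contains $\Pi$, then it contains every subpattern.

\begin{definition}
A pattern is \emph{$k$-singular} if $H_j(K_\Pi(\N))$ is infinite dimensional for some $j\le k$.
\end{definition}

For instance, an infinite discrete set gives a $0$-singular pattern with one column. Two infinite cliques joined by a perfect matching give a $1$-singular pattern with two columns.

\begin{lemma}\label{lem:columns}
Every $k$-singular pattern has a $k$-singular subpattern with at most $k+1$ columns.
\end{lemma}

\begin{proof}
For non-empty $P\subset[m]$, let $C^P$ be the chain complex of the part of $K_\Pi(\N)$ in the columns $P$. Let $N^P\subset C^P$ be spanned by the simplices that miss some column of $P$, and put $B^P=C^P/N^P$. Counting the columns that a simplex meets gives a finite filtration of $C^P$. Its quotients are finite direct sums of the $B^{P'}$ with $P'\subset P$. The same holds for $N^P$ with $P'\subsetneq P$.

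Since $\Pi$ is $k$-singular, some $H_j(B^P)$ with $j\le k$ is infinite dimensional. Choose $P$ minimal with this property. Then $B^P$ is non-zero in degree $j$, so $|P|\le k+1$. By minimality $H_{j-1}(N^P)$ is finite dimensional. The exact sequence $H_j(C^P)\to H_j(B^P)\to H_{j-1}(N^P)$ shows that $H_j(C^P)$ is infinite dimensional.
\end{proof}

We next look at the effect of a single level. For $P\subset[m]$, let $Q_P$ be the subcomplex of $K_\Pi(\Q)$ induced on $P\times\{0\}$ together with all vertices of non-zero level. For non-empty $P$, let $D^P$ be the chain complex of $Q_P$ modulo the simplices that do not contain $P\times\{0\}$. If $P\times\{0\}$ is a simplex, then $D^P$ is the augmented chain complex of its link in $Q_P$, shifted up by $|P|$. Otherwise $D^P=0$.

\begin{lemma}\label{lem:regular}
The following conditions on a pattern are equivalent.
\begin{itemize}
\item[(i)] $H_j(Q_P,Q_\emptyset)=0$ for all $P$ and all $j\le k$.
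\item[(ii)] $H_j(D^P)=0$ for all non-empty $P$ and all $j\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter $C_*(Q_P,Q_\emptyset)$ by the number of vertices at level $0$. The top quotient is $D^P$, and the others are direct sums of the $D^{P'}$ with $\emptyset\ne P'\subsetneq P$. If these $D^{P'}$ have no homology in degrees at most $k$, then $H_j(Q_P,Q_\emptyset)\cong H_j(D^P)$ for $j\le k$. Both implications follow by induction on $|P|$.
\end{proof}

We call a pattern \emph{$k$-regular} if it satisfies these conditions.

\begin{lemma}\label{lem:blocks}
A pattern with no $k$-singular subpattern is $k$-regular.
\end{lemma}

\begin{proof}
Suppose $H_j(Q_P,Q_\emptyset)\ne0$ with $j\le k$. Choose a relative cycle $c$ and a relative cocycle $\phi$ with $\phi(c)=1$. The order automorphisms of $\Q$ that fix $0$ act on this pair. So we may assume that the levels used by $c$ are integers in $[-N,N]$, with $N\ge1$.

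Divide $\N$ into consecutive blocks of $2N+1$ levels, with centres $z_0<z_1<\cdots$. Obtain $L'$ from $K_\Pi(\N)$ by deleting, at each central level, the vertices whose column is not in $P$. Obtain $L$ by deleting the central levels entirely. Both are complexes of subpatterns of $\Pi$.

Shifting $c$ up by $z_l$ gives a relative cycle $c_l$ of $(L',L)$. Shifting down by $z_l$ maps $(L',L)$ into $(Q_P,Q_\emptyset)$, and $\phi$ pulls back to a relative cocycle $\phi_l$. We have $\phi_l(c_l)=1$. For $l'\ne l$ the chain $c_{l'}$ avoids level $z_l$, so $\phi_l(c_{l'})=0$. Thus $H_j(L',L)$ is infinite dimensional. Then so is $H_j(L')$ or $H_{j-1}(L)$, which gives a $k$-singular subpattern.
\end{proof}

\subsection{Producing patterns from ultrafilters}

Given an ultrafilter, a property holds for \emph{almost all} points if the set where it holds belongs to the ultrafilter. Every real function has a limit in $[-\infty,\infty]$ along it. For an ultrafilter $\Omega$, the ultrafilter $\Omega^{\otimes N}$ on $N$-tuples consists of the sets that contain $(x_1,\ldots,x_N)$ for almost all $x_1$, for almost all $x_2$, and so on in that order. Its image under each coordinate projection is $\Omega$.

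\begin{lemma}\label{lem:ultra}
Let $\Omega$ be an ultrafilter on $X^m$ and let $r<r'$. There are scales $r<s<t<r'$, a pattern $\Pi$ and a set $T\in\Omega$ with the following property. If $x_1,\ldots,x_N\in T$ realise $\Pi$ at $(s,t)$, where $N\ge0$, then so do $x_1,\ldots,x_N,x$ for almost all $x\in T$. In particular $(X,f)$ contains $\Pi$.
\end{lemma}

\begin{proof}
With all limits taken along $\Omega$, put
\[f^<_{ab}=\lim_x\lim_yf(x^a,y^b),\qquad f^=_{ab}=\lim_xf(x^a,x^b),\qquad f^>_{ab}=\lim_x\lim_yf(y^a,x^b).\]
Choose $[s,t]\subset(r,r')$ containing none of these finitely many values, and let $E^*=\{(a,b):f^*_{ab}<s\}$. Let $T$ be the set of $x$ such that the two-term family $x,y$ realises $\Pi$ at $(s,t)$ for almost all $y$. The definition of the limits gives $T\in\Omega$. Realising a pattern is a condition on at most two terms at a time, so the property follows by intersecting finitely many members of $\Omega$. Applying it repeatedly gives an infinite realisation.
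\end{proof}

Let $\sigma\in X^p$ and $y\in X^n$, with $p\ge1$ and $n\ge0$. Pull $G_r$ back along the map $[p]\sqcup[n]\to X$ given by $(\sigma,y)$. Let $D_r(\sigma;y)$ be the chain complex of the resulting simplicial complex, modulo the simplices that do not contain $[p]$. For $r\le r'$ and $y'\in X^{n'}$ there is an inclusion
\begin{equation}\label{eq:incl}
D_r(\sigma;y)\longrightarrow D_{r'}(\sigma;y,y').
\end{equation}
An \emph{extension} of an ultrafilter $W$ on $X^n$ is an ultrafilter on some $X^n\times X^{n'}$ whose image under the first projection is $W$.

The next lemma is the main step. It removes the homology of the links of all simplices by adding a bounded number of points.

\begin{lemma}\label{lem:kill}
Suppose every pattern contained in $(X,f)$ is $k$-regular. Let $r<r'$ and let $W$ be an ultrafilter on $X^n$. Then $W$ has an extension $W'$ such that, for every $1\le p\le k+1$ and every $\sigma\in X^p$, the map \eqref{eq:incl} is zero on homology in degrees at most $k$ for $W'$-almost all $(y,y')$.
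\end{lemma}

\begin{proof}
Say that an extension \emph{handles} $\sigma$ if the conclusion holds for $\sigma$. Two extensions $W_1,W_2$ can be combined into one. For $A_1\in W_1$ and $A_2\in W_2$, the set
\[\{(y,y_1,y_2):(y,y_1)\in A_1,\ (y,y_2)\in A_2\}\]
is non-empty, because the projections of $A_1$ and $A_2$ to $X^n$ both belong to $W$. An ultrafilter containing all these sets projects to both $W_1$ and $W_2$. It handles every tuple that either of them handles, since its map \eqref{eq:incl} factors through each of theirs.

So it is enough to show, for each $p$, that finitely many extensions between them handle all of $X^p$. If not, there is an ultrafilter $U$ on $X^p$ such that every extension fails to handle $U$-almost all $\sigma$. We construct an extension that contradicts this.

Put $m=p+n$, and choose an ultrafilter $\Omega$ on $X^m=X^p\times X^n$ that projects to $U$ and to $W$. Take $s,t,\Pi,T$ from Lemma \ref{lem:ultra}, and let $P=[p]$. Since $(X,f)$ contains $\Pi$, the complex $D^P$ has no homology in degrees at most $k$.

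Let $D'\subset D^P$ be spanned by the simplices whose vertices outside level $0$ lie at level $1$ and in the last $n$ columns. It is finite dimensional. So its cycles of degree at most $k$ already bound in the part $D''$ of $D^P$ supported on some finite set of levels. After an order automorphism of $\Q$ fixing $0$, we may assume that $D''$ is the part on the integer levels $-N,\ldots,N$, and that level $1$ in the definition of $D'$ has become a level $h$ with $1\le h\le N$.

Fix $x_{-N},\ldots,x_{-1}\in T$ realising $\Pi$ at $(s,t)$. Given $x_1,\ldots,x_N\in X^m$, let $y$ be the last $n$ entries of $x_h$, and let $y'$ list all the other entries of $x_{\pm1},\ldots,x_{\pm N}$. Let $W'$ be the image of $\Omega^{\otimes N}$ under $(x_1,\ldots,x_N)\mapsto(y,y')$. This is an extension of $W$.

By Lemma \ref{lem:ultra}, for $\Omega$-almost all $x_0$, the family $x_{-N},\ldots,x_N$ realises $\Pi$ at $(s,t)$ for $\Omega^{\otimes N}$-almost all $(x_1,\ldots,x_N)$. Let $\sigma$ be the first $p$ entries of such an $x_0$. Whenever the family realises $\Pi$, the inclusion $D_s(\sigma;y)\to D_s(\sigma;y,y')$ is the inclusion $D'\to D''$. The map \eqref{eq:incl} factors through it, because $r<s<r'$. So $W'$ handles $\sigma$. The tuples $\sigma$ arising in this way form a member of $U$, which is the required contradiction.
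\end{proof}

\subsection{The tameness criterion}

\begin{theorem}\label{thm:tame}
For any set-function pair $(X,f)$ and any $k\ge0$, the following are equivalent.
\begin{itemize}
\item[(a)] $(X,f)$ is hereditarily $k$-tame.
\item[(b)] $(X,f)$ contains none of the finitely many $k$-singular patterns with at most $k+1$ columns.
\item[(c)] Every pattern contained in $(X,f)$ is $k$-regular.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose a $k$-singular pattern $\Pi$ is realised at $(s,t)$, and let $A$ be the set of points $x_i^a$. Then $K(A,f)_s=K(A,f)_t$, and by Lemma \ref{lem:pull} this complex has the homology of $K_\Pi(\N)$. So (a) implies (b). If (b) holds, then by Lemma \ref{lem:columns} the pair contains no $k$-singular pattern at all, and Lemma \ref{lem:blocks} gives (c).

Assume (c). This condition passes to subsets of $X$ and to smaller values of $k$. So it suffices to show that $H_k(K(X,f)_s)\to H_k(K(X,f)_t)$ has finite rank for $s<t$.

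Choose $s=r_0<r_1<\cdots<r_{k+1}=t$. Let $W_0$ be the ultrafilter on the one-point set $X^0$. Lemma \ref{lem:kill} gives successive extensions $W_i$ on $X^{n_i}$, for $1\le i\le k+1$, where $W_i$ is chosen for the scales $r_{i-1}<r_i$. Put $n_0=0$ and $n=n_{k+1}$.

Let $Z\subset X$ be finite. It has only finitely many tuples of length at most $k+1$. So there is a $y\in X^n$ whose initial segments $y_i\in X^{n_i}$ make all the maps
\begin{equation}\label{eq:steps}
D_{r_{i-1}}(\sigma;y_{i-1})\longrightarrow D_{r_i}(\sigma;y_i),\qquad\sigma\in Z^p,\ 1\le p\le k+1,
\end{equation}
zero on $H_k$. Let $L_i$ be the simplicial complex of the pullback of $G_{r_i}$ to $Z\sqcup[n_i]$, where $[n_i]$ maps to $X$ by $y_i$. Let $M_i$ be its subcomplex on $[n_i]$. Thus $L_0=K(Z,f)_s$ and $M_0=\emptyset$.

Filter $C_*(L_i,M_i)$ by letting $F_p$ be spanned by the simplices with at most $p$ vertices in $Z$. Then $F_0=0$, and $F_p/F_{p-1}$ is the direct sum of the $D_{r_i}(\sigma;y_i)$ over the $p$-element subsets $\sigma\subset Z$, each listed in a fixed order. By \eqref{eq:steps}, a $k$-cycle in $F_p$ at stage $i-1$ is homologous at stage $i$ to a cycle in $F_{p-1}$. Every $k$-chain lies in $F_{k+1}$. So after $k+1$ steps we find that
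\[H_k(L_0)\longrightarrow H_k(L_{k+1},M_{k+1})\]
is zero.

The image of $H_k(L_0)$ in $H_k(L_{k+1})$ therefore lies in the image of $H_k(M_{k+1})$, and has dimension at most $\binom n{k+1}$. The map $L_{k+1}\to K(X,f)_t$ is simplicial, so the same bound holds for the image of $H_k(K(Z,f)_s)$ in $H_k(K(X,f)_t)$. The number $n$ does not depend on $Z$, and any finite set of cycles is supported on some finite $Z$. Hence the rank is at most $\binom n{k+1}$.
\end{proof}

\section{Tameness for quasi-metric spaces and symmetric functions}

We now verify condition (c) under explicit hypotheses. In this section $\eta$ denotes a sign, $+1$ or $-1$.

\subsection{A one-sided compactness condition}

\begin{definition}
A pair $(X,f)$ is \emph{weakly totally bounded} if, for every $\epsilon>0$ and every sequence $x_0,x_1,\ldots$ in $X$, there are $i\ne j$ with $f(x_i,z)\le f(x_j,z)+\epsilon$ for all $z\in X$.
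\end{definition}

For a quasi-metric this inequality is equivalent to $d(x_i,x_j)\le\epsilon$. One direction is the triangle inequality, and the other follows by taking $z=x_j$. So a quasi-metric space is weakly totally bounded exactly when, for every $\epsilon>0$, it has no infinite subset whose distinct points are more than $\epsilon$ apart in both directions.

\begin{proposition}\label{prop:weak}
A weakly totally bounded pair is hereditarily $k$-tame for every $k$.
\end{proposition}

\begin{proof}
Let $(x_i)$ realise $\Pi$ at $(s,t)$. For each column $a$, apply the hypothesis to the sequence $(x_i^a)$ with $\epsilon=t-s$, obtaining $i\ne j$. If $(a,j)\to(b,j)$, then $f(x_i^a,x_j^b)\le t$, so $(a,i)\to(b,j)$. Let $\eta_a$ be the sign of $i-j$. In $\Pi(\Q)$ we then have, for every rational $\delta>0$,
\begin{equation}\label{eq:dom}
(a,0)\to(b,0)\quad\Longrightarrow\quad(a,\eta_a\delta)\to(b,0).
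\end{equation}

We show that $H_*(Q_P,Q_\emptyset)=0$, computing with tuples by Proposition \ref{prop:model}. Let $c$ be a relative cycle, and let $\delta>0$ be smaller than the absolute value of every non-zero level in $c$. On the vertices of $c$, let $\rho$ send $(a,0)$ to $(a,\eta_a\delta)$ and fix the vertices of non-zero level.

We claim that $u\to v$ implies both $\rho u\to v$ and $\rho u\to\rho v$. If $u$ or $v$ has non-zero level, this holds because the order relation between the two levels is unchanged. Suppose $u=(a,0)$ and $v=(b,0)$. Then $\rho u\to v$ by \eqref{eq:dom}. If $\eta_a=\eta_b$, then $\rho u$ and $\rho v$ share a level, so $\rho u\to\rho v$ follows from $u\to v$. If $\eta_a\ne\eta_b$, their levels are ordered as those of $\rho u$ and $v$ are, so it follows from $\rho u\to v$.

By the claim, the prism operator
\[H(v_0,\ldots,v_p)=\sum_{i=0}^p(-1)^i(\rho v_0,\ldots,\rho v_i,v_i,\ldots,v_p)\]
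takes values in the tuples of the graph. It satisfies $\partial Hc+H\partial c=c-\rho c$. Both $\rho c$ and $H\partial c$ avoid level $0$, so $c$ is a relative boundary. Thus $\Pi$ is $k$-regular for every $k$, and Theorem \ref{thm:tame} applies.
\end{proof}

The \emph{preorder persistence modules} of a quasi-metric space \cite{Turner} are the homology modules of $\{\Rips(\overline{G}_t)\}$, where $\overline G_t$ is the transitive closure of $G_t$. For a subset, the closure is taken within that subset.

\begin{theorem}\label{thm:quasi}
For a quasi-metric space $(X,d)$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is weakly totally bounded.
\item[(ii)] $P_k(A,d)$ is tame for all $A\subset X$ and all $k$.
\item[(iii)] $P_0(A,d)$ is tame for all $A\subset X$.
\item[(iv)] The preorder persistence modules of all subsets of $X$ are tame in all degrees.
\end{itemize}
If $X$ and $Y$ satisfy these conditions, the diagrams of $P_k(X,d_X)$ and $P_k(Y,d_Y)$ exist, and their bottleneck distance is at most $2d^k_{cyc}((X,d_X),(Y,d_Y))$.
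\end{theorem}

\begin{proof}
Proposition \ref{prop:weak} shows that (i) implies (ii), which implies (iii). If (i) fails, some infinite subset has no edges other than loops at any scale in an interval $[0,\epsilon]$. Then (iii) and (iv) fail in degree zero.

Assume (i), and let $A\subset X$. For $x,y\in A$, let $u(x,y)$ be the infimum of the scales at which $A$ contains a directed path from $x$ to $y$. This is a quasi-metric with $u\le d$, so it is weakly totally bounded. For every $\epsilon>0$, the preorder modules of $A$ are $\epsilon$-interleaved with the modules $P_k(A,u)$, which are tame. This gives (iv). The last statement follows from Theorem \ref{thm:stab}.
\end{proof}

\begin{example}
The following spaces are weakly totally bounded, so all their subsets have persistence diagrams.
\begin{itemize}
\item The directed circle $\R/\mathbb Z$, where $d(x,y)\in[0,1)$ represents $y-x$. The smaller of the two distances between points is the usual compact metric. The larger is at least $1/2$ for distinct points, so finite pairs do not approximate this space in $d_{CD}$.
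\item The orthant $[0,\infty)^n$ with $d(x,y)=\max_c\max\{x^c-y^c,0\}$. By Dickson's lemma, any sequence has $i<j$ with $\lfloor x_i/\epsilon\rfloor\le\lfloor x_j/\epsilon\rfloor$ in every coordinate, and then $d(x_i,x_j)\le\epsilon$. For $n\ge2$ the weights of pairs are unbounded. So this space is at infinite distance from every finite pair, even in $d^k_{cyc}$.
\item The interior $\{x:\ell_1(x)>0,\ldots,\ell_n(x)>0\}$ of a bounded convex polytope, with the Funk quasi-metric $\max_c\log(\ell_c(x)/\ell_c(y))$. Scale the affine functions $\ell_c$ to be at most $1$ on it. The coordinates $-\log\ell_c$ then embed it in the orthant with distances reversed.
\item A poset with no infinite antichain, with $d(x,y)=0$ if $x\le y$ and $d(x,y)=1$ otherwise. In particular, its order complex has finite dimensional homology in each degree.
\end{itemize}
\end{example}

\subsection{Symmetric functions}

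The next theorem extends the tameness theorem of \cite{CSO} for Rips filtrations from metrics to all symmetric functions, with a necessary and sufficient hypothesis.

\begin{theorem}\label{thm:sym}
A symmetric pair $(X,f)$ is hereditarily $k$-tame if and only if the following holds.
\begin{itemize}
\item[$(*)$] For all $s<t$ and every sequence $\sigma_0,\sigma_1,\ldots$ of simplices of $K(X,f)_s$ with at most $k+1$ vertices, there are $i\ne j$ and $v\in\sigma_j$ with $\sigma_i\cup\{v\}\in K(X,f)_t$.
\end{itemize}
\end{theorem}

\begin{proof}
A pattern contained in a symmetric pair has a symmetric graph. Its complex is the clique complex on the vertices that have loops.

Assume $(*)$, and let $(x_i)$ realise $\Pi$ at $(s,t)$. The complex $D^P$ vanishes in degrees at most $k$ unless $P\times\{0\}$ is a simplex and $|P|\le k+1$. In that case, apply $(*)$ to $\sigma_i=\{x_i^a:a\in P\}$. We obtain $a\in P$ and a sign $\eta$ such that $(a,\eta\delta)$ is adjacent to all of $P\times\{0\}$, for every rational $\delta>0$. Each vertex in the link of $P\times\{0\}$ is adjacent to $(a,0)$, and hence to $(a,\eta\delta)$ for small $\delta$. So every finite subcomplex of the link, including the empty one, lies in a cone within the link. Thus $D^P$ is acyclic, and Theorem \ref{thm:tame} applies.

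Conversely, suppose a sequence $(\sigma_i)$ violates $(*)$ at scales $r<r'$. Its terms are pairwise disjoint. Passing to a subsequence, we may assume that they all have the same size $m\le k+1$, and we regard them as points of $X^m$. Apply Lemma \ref{lem:ultra} to a non-principal ultrafilter containing the set of these points. It gives a pattern realised by distinct terms of the sequence, at scales between $r$ and $r'$. In this pattern each level is a simplex, and no vertex of another level can be added to it. So $D^{[m]}$ is a single copy of $\F$ in degree $m-1\le k$. The pattern is not $k$-regular, so the pair is not hereditarily $k$-tame.
\end{proof}

\subsection{Symmetrisations and strongly connected components}\label{sec:other}

Turner also studies the Rips modules of
\[\sym_a(d)(x,y)=a\min\{d(x,y),d(y,x)\}+(1-a)\max\{d(x,y),d(y,x)\}\]
for $a\in[0,1]$, and the module whose basis at scale $t$ is the set of strongly connected components of $G_t$. All of these are stable with respect to $d_{CD}$ \cite{Turner}.

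\begin{proposition}
Let $(X,d)$ be a quasi-metric space and let $0\le a<1$. The Rips modules of $\sym_a(d)$ are tame for all subsets and all degrees if and only if $\sym_0(d)$ is totally bounded. The same holds for the strongly connected component modules.
\end{proposition}

\begin{proof}
If $\sym_0(d)$ is totally bounded, every subset is a $d_{CD}$-limit of its finite nets, and stability gives tameness. Otherwise there is a sequence whose terms are more than $\epsilon$ apart for $\sym_0(d)$. By Ramsey's theorem we may assume that $d(x_i,x_j)>\epsilon$ for all $i<j$, or for all $i>j$. On this subset the strongly connected components of $G_\epsilon$ are single points, and $\sym_a(d)>(1-a)\epsilon$ between distinct points. So both modules fail to be tame in degree zero.
\end{proof}

For $a=1$ the exact criterion is Theorem \ref{thm:sym}. If $d$ is weakly totally bounded, then $\sym_1(d)$ satisfies $(*)$ for $k=1$. Indeed, write the simplices as $\{x_i,y_i\}$ with $d(x_i,y_i)\le s$, and choose $i\ne j$ with $d(x_j,x_i)\le t-s$. Then $v=x_j$ works. This stops at degree one, in contrast to Theorem \ref{thm:quasi}.

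\begin{example}\label{ex:cyclic}
Let $m\ge3$ and $X=\mathbb Z/m\times\N$. Set $d((a,i),(a,j))=0$ for $i\le j$. Set $d((a,i),(a+1,j))=2$ for $i>j$, and $d((a+1,j),(a,i))=2$ for all $i,j$. Let all other distances be $1$. The distance is non-decreasing in the level of its first argument and non-increasing in that of its second. This gives the triangle inequality when a term on the right is zero, and the other cases are trivial. The space is weakly totally bounded.

For $\sym_1(d)$ at scales in $[1,2)$, the only non-adjacent pairs are $(a,i),(a+1,j)$ with $i>j$. So the simplices $\mathbb Z/m\times\{i\}$ violate $(*)$.

On the other hand, the conclusion of $(*)$ holds for any sequence of simplices that each miss a column. It is trivial if two of them meet, or if $s\ge2$. Otherwise, pass to a subsequence in which they all meet some column $a$ and miss column $a+1$. For large $j$, a vertex of $\sigma_j$ in column $a$ has a higher level than every vertex of $\sigma_0$, and it can be added to $\sigma_0$.

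Hence $(X,\sym_1(d))$ is hereditarily $(m-2)$-tame but not hereditarily $(m-1)$-tame. Every subset that misses a column is hereditarily tame in all degrees. By passing to a subsequence, any contained pattern with fewer than $m$ columns can be realised in such a subset, so it is not singular in any degree. Taking $m=k+1$ shows that the number of columns in Theorem \ref{thm:tame}(b) is optimal for $k\ge2$. Two cliques joined by a matching show the same for $k=1$.
\end{example}

\section{Future Directions}

We close with some questions that the results above leave open.
\begin{itemize}
\item Is there a combinatorial description of the minimal $k$-singular patterns for asymmetric functions? Does the class of hereditarily $k$-tame pairs depend on the field? By Theorems \ref{thm:quasi} and \ref{thm:sym}, it does not among quasi-metrics or among symmetric functions.
\item The proof of Theorem \ref{thm:tame} gives no effective bound on ranks. Such bounds would be of interest for subsets of the orthant and of Funk geometries.
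\item Which finite samples of a weakly totally bounded space have persistence diagrams close to those of the whole space?
\end{itemize}

\section{Appendix}

\subsection{Condition $(*)$ does not suffice without symmetry}

Condition $(*)$ makes sense for any function $f$. We give a pair that satisfies it for every $k$ but is not hereditarily $3$-tame. The pair even satisfies the stronger form in which the simplices are distinct and we require $v\notin\sigma_i$.

Let $X=\{a_i,b_i,c_i:i\in\N\}$. Define a relation $\Rightarrow$ by
\[a_i\Rightarrow a_j,\quad b_i\Rightarrow b_j,\quad c_j\Rightarrow c_i,\quad a_i\Rightarrow c_j,\quad c_i\Rightarrow b_j,\quad a_j\Rightarrow b_i,\quad b_j\Rightarrow a_i\]
for $i<j$, together with $b_i\Rightarrow c_i$, $c_i\Rightarrow a_i$ and $b_i\Rightarrow a_i$ for all $i$. Put $f(v,u)=1$ if $u\Rightarrow v$, and $f(v,u)=0$ otherwise. Only scales in $[0,1)$ are of interest. There the simplices are the sets that have a linear order extending $\Rightarrow$, and the graph is $\Pi(\N)$ for a pattern $\Pi$ with three columns.

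We first compute the link of a full level $\{a_l,b_l,c_l\}$ in $K_\Pi(\Q)$. For $i<l<j$, the cycles
\[b_i\Rightarrow b_l\Rightarrow a_l\Rightarrow b_i,\qquad c_i\Rightarrow b_l\Rightarrow c_l\Rightarrow c_i,\]
\[a_j\Rightarrow b_l\Rightarrow a_l\Rightarrow a_j,\qquad c_j\Rightarrow c_l\Rightarrow a_l\Rightarrow c_j\]
exclude $b_i,c_i,a_j$ and $c_j$. Any finite set of vertices $a_i$ with $i<l$ is in the link: place them in increasing order between $b_l$ and $c_l$ in the order $(b_l,c_l,a_l)$. Likewise the vertices $b_j$ with $j>l$ can be placed between $c_l$ and $a_l$. The cycle $a_i\Rightarrow c_l\Rightarrow b_j\Rightarrow a_i$ shows that no edge of the link joins these two families. So the link is disconnected and $H_3(D^{[3]})\ne0$. By Theorem \ref{thm:tame}, the pair is not hereditarily $3$-tame.

Now take a sequence of distinct simplices $\sigma_i$ of bounded size. After passing to a subsequence, their top levels $l_i$ strictly increase, and the same set of letters occurs at each top level.

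Suppose this set is $\{a,b,c\}$. By the computation above, the other vertices of each $\sigma_i$ are lower $a$'s, and any further lower $a$ can be added. Since the sizes are bounded, there are $j<i$ with $a_{l_j}\notin\sigma_i$, and we take $v=a_{l_j}$.

Otherwise let $x$ be the letter $b$, $a$ or $c$ according as the set is $\{a,b\}$, $\{a,c\}$ or $\{b,c\}$. If the set has only one letter, let $x$ be that letter. Put $v=x_{l_1}\in\sigma_1\setminus\sigma_0$. Every relation between $v$ and a vertex of $\sigma_0\setminus\{x_{l_0}\}$ also holds with $x_{l_0}$ in place of $v$. There is exactly one relation between $v$ and $x_{l_0}$. So we can insert $v$ next to $x_{l_0}$ in an order on $\sigma_0$ extending $\Rightarrow$, and $\sigma_0\cup\{v\}$ is a simplex.

\end{document}
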